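\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\DCPO}{\mathbf{DCPO}}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\onecolumn
\title{Incompatible Commutative Monads for Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
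\maketitle

\begin{abstract}
Several commutative monads of valuations are known on the category DCPO, and all of them lie below the monad of central valuations. We prove that there is no largest commutative valuations monad. In fact, every graph with at most continuum many vertices records which members of some family of such monads have a common commutative extension, and there are $2^{\cont}$ such monads no two of which have one. We also introduce two canonical commutative monads, the lower and the upper centre, and show that both are strictly larger than the centre. The constructions are explicit, need no hypothesis beyond ZFC, and rest on the sunflower lemma. Finally, we disprove the conjecture of Jia, Lindenhovius, Mislove and Zamdzhiev that every Kegelspitze is an algebra of the smallest valuations monad.
\end{abstract}

\section{Introduction}

Two independent random choices can be made in either order. Transformations of probabilistic programs use this fact constantly, and a monadic semantics validates it when the probability monad is commutative. In domain theory the standard monad is the monad $\VV$ of subprobability valuations on $\DCPO$, the category of directed complete posets and Scott-continuous maps \cite{JP89,Jones}. Its commutativity amounts to Fubini's theorem, which Jones proved for continuous domains. The proof does not extend to all dcpos, because a Scott open subset of a product need not be a union of open rectangles.

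Jia, Lindenhovius, Mislove and Zamdzhiev \cite{JLMZ} got around this by admitting fewer valuations. They constructed three commutative submonads $\MM\subseteq\mathcal W\subseteq\PP$ of $\VV$, used them to model a higher-order probabilistic language with recursive types, and expected that more such monads exist. Soon afterwards the monad $\ZZ\supseteq\PP$ of \emph{central} valuations was added to the list \cite{JMZ}.

This raises the question of which commutative monad is the right one. There are two natural ways in which one could stand out. It could be the \emph{largest}, in which case it would express the most general Fubini theorem for dcpos. Or it could be \emph{free}: the authors of \cite{JLMZ} conjecture that the algebras of $\MM$ are all the dcpos with a Scott-continuous convex structure. In this paper we show that no valuations monad has either property.

\subsection{Our contributions}

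A \emph{valuations monad} is a submonad of $\VV$ that contains the simple valuations and is closed under directed suprema. A family of valuations monads is \emph{compatible} if one commutative valuations monad contains all its members. We write $\cont$ for the cardinality of the continuum.

\paragraph*{\textbf{Lax centres}}
Call a valuation \emph{lower} if moving its integral to the outside of a double integral never increases the value, and \emph{upper} if it never decreases the value. These classes form commutative monads $\ZZ^-$ and $\ZZ^+$ whose intersection is $\ZZ$ (Theorem~\ref{thm:lax}). Every image of a valuation on a first-countable space is lower (Proposition~\ref{prop:first}). Both monads are strictly larger than $\ZZ$, and they are incompatible (Corollary~\ref{cor:main}).

\paragraph*{\textbf{Incompatible monads}}
Our main result says that this incompatibility is one instance of a general phenomenon.

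\begin{theorem}\label{thm:main}
For every simple graph with at most $\cont$ vertices there are commutative valuations monads $\TT_v\supseteq\ZZ$ on $\DCPO$, one for each vertex $v$, with the following property: a subfamily $(\TT_v)_{v\in S}$ is compatible if and only if no edge joins two vertices of $S$.
\end{theorem}

It follows that $\VV$ is not commutative, but that fact alone would not rule out a largest commutative submonad. The valuations violating Fubini's theorem might belong to no commutative monad, and could then simply be discarded. To prove Theorem~\ref{thm:main} we construct, for each infinite $a\subseteq\mathbb N$, an upper valuation $\nu_a$ and a lower valuation $\xi_a$. Each of them therefore lies in a commutative monad. We show that $\nu_a$ does not commute with $\xi_a$, but does commute with $\xi_b$ whenever $a\cap b$ is finite (Theorem~\ref{thm:family}).

\paragraph*{\textbf{Eilenberg-Moore algebras}}
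We exhibit a Kegelspitze that is not an algebra of $\MM$, or of any other valuations monad (Theorem~\ref{thm:kegel}). It consists of the Borel functions from Cantor space to $[0,1]$, taken modulo meagre sets.

\subsection{Related work}

The closest work is \cite{JLMZ,JMZ}. The Fubini theorem of \cite{JLMZ} states that Heckmann's point-continuous valuations \cite{Heckmann}, which make up $\PP$, are central. The monad $\MM$ was also used in \cite{GJT} to model statistical programs. Goubault-Larrecq and Jia \cite{GJ} separated $\MM$, $\PP$ and $\VV$, and pointed out that testing Fubini's theorem would require new kinds of valuations that are not point-continuous. Xu \cite{Xu1,Xu2} recently obtained Fubini's theorem for further classes of dcpos on which Scott topologies and product topologies agree.

A different approach is to restrict the dcpos and keep all valuations. This leads to the Jung-Tix problem \cite{JT}, solved in 2026 by Chen, Kou and Lyu \cite{CKL}. Xi, Shen and Zhao \cite{XSZ} then showed that $\VV$ preserves pointed FS-domains. All valuations monads agree on continuous domains, so the differences found here concern dcpos outside those categories.

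Several ingredients of our proofs come from elsewhere. Centres and commutants are standard tools for monads \cite{PR,GL}. The way Fubini's theorem fails is modelled on Sierpi\'nski's example \cite{Sierpinski}, which uses the continuum hypothesis. Lemma~\ref{lem:sun} adapts the closure under sunflowers that Razborov \cite{Razborov} and Rossman \cite{Rossman} used in monotone circuit complexity. Separating parameters by widely spaced growth rates is familiar from set theory \cite{GS}. Theorem~\ref{thm:kegel} uses the classical opposition between measure and category \cite{Oxtoby}, and its Kegelspitze is the unit interval of an algebra going back to Dixmier \cite{Dixmier}.

\section{Commutative Valuations Monads}

\subsection{Domain-theoretic Preliminaries}

For a dcpo $D$, let $\sigma D$ be its lattice of Scott open sets, and let $\LL D$ be the dcpo of Scott-continuous maps $D\to[0,1]$. A map of two arguments is Scott-continuous as soon as it is so in each argument.

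An element of $\VV D$ is a strict, modular, Scott-continuous map $\sigma D\to[0,1]$. We identify it with its integral. The integrals are exactly the Scott-continuous maps $\nu\colon\LL D\to[0,1]$ that are \emph{linear}, meaning that $\nu(rf+sg)=r\nu(f)+s\nu(g)$ for $r,s\ge0$ with $r+s\le1$ \cite{Jones,Heckmann}. Order and directed suprema in $\VV D$ are pointwise. A valuation is \emph{simple} if it is a finite combination $\sum r_i\delta_{x_i}$ of Dirac valuations.

We write $\nu_x f(x)$ for $\nu(f)$ when the variable needs to be displayed. The Kleisli extension of $k\colon D\to\VV D'$ is then given by $k^\dagger(\nu)(f)=\nu_x\,k(x)(f)$. For $\nu\in\VV D$, $\xi\in\VV E$ and $h\in\LL(D\times E)$ there are two iterated integrals,
\[
\nu_x\xi_y\,h(x,y)\qquad\text{and}\qquad \xi_y\nu_x\,h(x,y).
\]
We say that $\nu$ and $\xi$ \emph{commute} if these are equal for all $h$. A valuation is \emph{central} if it commutes with every valuation on every dcpo. Simple valuations are central by linearity, and hence so are their directed suprema.

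\begin{definition}
A \emph{valuations monad} assigns to each dcpo $D$ a subset $\TT D\subseteq\VV D$ that contains the simple valuations and is closed under directed suprema, in such a way that $k^\dagger(\TT D)\subseteq\TT D'$ for every Scott-continuous $k\colon D\to\TT D'$.
\end{definition}

The strength of $\VV$ takes $(y,\nu)$ to the image of $\nu$ under $x\mapsto(y,x)$. So a valuations monad is a strong submonad of $\VV$. It is commutative exactly when any two of its valuations, equal or not, commute. The smallest valuations monad is $\MM$.

\subsection{The Two Lax Centres}

For a class $\CC$ of valuations on arbitrary dcpos, let $\CC^-D$ be the set of those $\nu\in\VV D$ for which
\begin{equation}\label{eq:lax}
\nu_x\xi_y\,h(x,y)\ \le\ \xi_y\nu_x\,h(x,y)\qquad\text{for all }\xi\in\CC\text{ and all }h.
\end{equation}
Define $\CC^+D$ by the reverse inequality, and put $\CC'D=\CC^-D\cap\CC^+D$.

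\begin{lemma}\label{lem:commutant}
$\CC^-$, $\CC^+$ and $\CC'$ are valuations monads containing all central valuations. If any two members of $\CC$ commute, then $\CC''$ is a commutative valuations monad containing $\CC$.
\end{lemma}
\begin{proof}
Central valuations satisfy \eqref{eq:lax}, and both sides are Scott-continuous in $\nu$. Let $\nu\in\CC^-D$, $k\colon D\to\CC^-D'$ and $\xi\in\CC$. Applying \eqref{eq:lax} first to each $k(x)$ and then to $\nu$ gives
\[
\nu_x\,k(x)_{x'}\,\xi_y\,h(x',y)\ \le\ \nu_x\,\xi_y\,k(x)_{x'}\,h(x',y)\ \le\ \xi_y\,\nu_x\,k(x)_{x'}\,h(x',y).
\]
Thus $k^\dagger(\nu)\in\CC^-D'$. The same argument applies to $\CC^+$, and so the intersection $\CC'$ is also a valuations monad. Always $\CC\subseteq\CC''$. If $\CC\subseteq\CC'$, then $\CC''\subseteq\CC'$, and every member of $\CC''$ commutes with every member of $\CC'$.
\end{proof}

\begin{definition}
Let $\CC$ be the class of all valuations. The \emph{lower centre} is $\ZZ^-=\CC^-$ and the \emph{upper centre} is $\ZZ^+=\CC^+$. Their members are called \emph{lower} and \emph{upper} valuations, respectively.
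\end{definition}

\begin{theorem}\label{thm:lax}
$\ZZ^-$ and $\ZZ^+$ are commutative valuations monads, and $\ZZ^-\cap\ZZ^+=\ZZ$.
\end{theorem}
\begin{proof}
They are valuations monads by Lemma~\ref{lem:commutant}. If $\nu$ and $\xi$ are both lower, then \eqref{eq:lax} holds for $(\nu,\xi)$ and for $(\xi,\nu)$, so they commute. The upper case is symmetric, and the last claim holds by definition.
\end{proof}

The lower centre has a broad supply of members. The next result applies, for example, to valuations on metric spaces and on the Sorgenfrey line.

\begin{proposition}\label{prop:first}
Let $\xi$ be a continuous subprobability valuation on a first-countable space $X$, and let $j$ be a continuous map from $X$ to a dcpo with its Scott topology. Then the image of $\xi$ under $j$ is lower.
\end{proposition}
\begin{proof}
In Appendix~\ref{app:aux}.
\end{proof}

\section{A Family of Non-central Valuations}

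In this section we construct $\nu_a$ and $\xi_a$. The plan is as follows. There is a directed set of parameters $N$, and for each $N$ a notion of being generic over $N$. The valuation $\xi_a$ is concentrated on generic points, whichever $N$ is given, but no single point is generic over every $N$. The valuation $\nu_a$ is a limit as $N$ grows. Thus the order of integration decides whether the point or the parameter is chosen first. Most of the work lies in making both functionals Scott-continuous.

Fix $\eps\in(0,1)$ throughout.

\subsection{Blocks, Small Sets and Witnesses}

The essential feature of the following lemma is that $g$ does not depend on $J$.

\begin{lemma}\label{lem:sun}
For $p,\delta\in(0,1)$ there is a function $g$ from positive integers to positive integers with the following property. Let $J$ be a finite set and $\phi\colon2^J\to[0,1]$ a monotone map. Let $\mathbb E\phi$ be its mean on a random subset that contains each point independently with probability $p$. Then there is a family $\EE$ of nonempty subsets of $J$ such that
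\begin{enumerate}
\item for each $k$, at most $g(k)$ members of $\EE$ have size at most $k$;
\item $\phi(R)\le\mathbb E\phi+\delta$ for every $R\subseteq J$ that contains no member of $\EE$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Appendix~\ref{app:aux}.
\end{proof}

We choose disjoint finite sets $I_1,I_2,\dots$, called \emph{blocks}, by recursion. Given $I_{<n}=I_1\cup\dots\cup I_{n-1}$, put
\[
c_n=4^{|I_{<n}|},\qquad L_n=8^nc_n,\qquad p_n=\eps\,2^{-n}/L_n .
\]
Let $g_n$ be given by Lemma~\ref{lem:sun} for $p=p_n$ and $\delta=2^{-n}$. Define a nondecreasing sequence $s_n(1),s_n(2),\dots$ by
\begin{equation}\label{eq:s}
s_n(1)=1,\qquad s_n(j+1)=c_n\,k\,g_n(k)\quad\text{where }k=j\,s_n(j).
\end{equation}
Let $I_n$ have $2s_n(n)$ elements. For a set $G$ we write $G_{<n}=G\cap I_{<n}$, and similarly $G_{\le n}$, $G_{\ge n}$ and $G_{>n}$.

Now fix an infinite $a\subseteq\{1,2,\dots\}$. Put $I^a=\bigcup_{n\in a}I_n$, and let $\Omega$ be the powerset of $I^a$, ordered by inclusion. A monotone $\phi\colon\Omega\to[0,1]$ is Scott-continuous if and only if $\phi(G)=\sup_n\phi(G_{<n})$ for all $G$, and such a map is Borel. A Borel probability measure on $\Omega$ is therefore, as a valuation, the directed supremum of its images under the maps $G\mapsto G_{<n}$. These images are simple, so \emph{every Borel probability measure on $\Omega$ is central}.

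We use the following measures on $\Omega$. In each of them the blocks $I_n$, $n\in a$, are filled independently. A \emph{draw} is a uniformly chosen point of the block, and draws are independent.
\begin{itemize}
\item $\lambda$ includes each point of $I_n$ independently with probability $p_n$.
\item $\mu$ makes $\ell$ draws from $I_n$, where $\ell$ is uniform in $\{1,\dots,L_n\}$.
\item $\mu_k$ makes $\ell$ draws from $I_n$ if $n\ge k$, where $\ell$ is uniform in $\{1,\dots,2^n\}$, and none if $n<k$.
\item $\theta_m$ makes one draw from $I_n$ if $n\ge m$, and none if $n<m$.
\end{itemize}
Write $\rho*\rho'$ for the law of the union of independent samples from $\rho$ and $\rho'$. Write $\|\rho-\rho'\|$ for the supremum of $|\int\phi\,d\rho-\int\phi\,d\rho'|$ over Borel maps $\phi\colon\Omega\to[0,1]$. Adding at most $\ell$ to a uniform element of $\{1,\dots,L\}$ moves its law by at most $\ell/L$ in total variation. Summing over the blocks gives
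\begin{align}
\|\mu*\mu_k-\mu\|&\le4^{1-k}/c_k,\label{eq:tv1}\\
\|\rho*\theta_m-\rho\|&\le2^{1-m}\qquad\text{if }\rho=\mu,\text{ or if }\rho=\mu_k\text{ and }m\ge k.\label{eq:tv2}
\end{align}

\begin{definition}
A set $S\in\Omega$ is \emph{$j$-small} if $|S\cap I_n|\le s_n(j)$ for all $n$, and \emph{small} if it is $j$-small for some $j$. A \emph{witness} is a $1$-small set. A \emph{parameter} is a countable set of small sets. For a parameter $N$, let $\Gen(N)$ be the set of witnesses $W$ such that $W\setminus S$ is infinite for every $S\in N$.
\end{definition}

A countable union of parameters is a parameter, and $\Gen(N)$ shrinks as $N$ grows. A witness $W$ is not in $\Gen(N)$ if $W\in N$. On the other hand, a $j$-small set occupies at most half of $I_n$ for $n\ge j$, and hence
\begin{equation}\label{eq:generic}
\theta_m(\Gen(N))=1\qquad\text{for all }m\text{ and }N.
\end{equation}

\subsection{Two Complete Lattices}

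Let $Y$ be the set of pairs $(W,G)$, where $W$ is a witness and $G\in\Omega$. Let $Y^+$ consist of $Y$ together with all triples $(W,G,N)$, where $(W,G)\in Y$ and $N$ is a parameter. We call $W$ the witness, and $W\cup G$ the \emph{content}, of such a pair or triple.

\begin{definition}
$D=D_a$ is the set of all $O\subseteq Y^+$ satisfying the following conditions, ordered by inclusion.
\begin{itemize}
\item[(O1)] For each $W$, the set $\{G:(W,G)\in O\}$ is Scott open in $\Omega$.
\item[(O2)] For each $(W,G)$, the set $\{N:(W,G,N)\in O\}$ is upward closed, and it is nonempty if and only if $(W,G)\in O$.
\item[(O3)] If $(W,G,N)\in O$ and $W'\in\Gen(N)$, then $(W',W\cup G)\in O$.
\end{itemize}
We put $E=E_a=\sigma D$.
\end{definition}

These conditions are preserved by unions, so $D$ is a complete lattice in which suprema are unions. Hence each $z\in Y^+$ gives an element $\iota(z)=\{O\in D:z\in O\}$ of $E$.

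Two kinds of elements of $D$ will be needed. For $R\in\Omega$, let $H(R)$ be the set of points of $Y^+$ whose content meets $R$. For a parameter $N$, let $\Gamma(N)$ consist of the pairs $(W,G)$ with $W\in\Gen(N)$ and the triples $(W,G,N_1)$ with $W\in\Gen(N)$ and $N_1\supseteq N$. Both sets satisfy (O1)--(O3). Put
\[
d(R,N)=H(R)\cup\Gamma(N)\in D.
\]
This is Scott-continuous in $R$ and antitone in $N$.

\subsection{An Upper Valuation}

For $f\in\LL D$ and $R\in\Omega$, put $f^\flat(R)=\inf_Nf(d(R,N))$. Parameters are closed under countable unions, so a single parameter $N_f$ attains this infimum for all of the countably many finite $R$. By Scott continuity in $R$, it follows that
\begin{equation}\label{eq:flat}
f^\flat(R)=f(d(R,N))\qquad\text{for all }R\in\Omega\text{ and all }N\supseteq N_f.
\end{equation}
Thus $f^\flat\in\LL\Omega$, and $f\mapsto f^\flat$ is monotone and linear. For $R\subseteq I^a_{<n}$ define
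\[
\nu^{n,R}(f)=\int f^\flat(R\cup\omega_{\ge n})\,d\lambda(\omega),\qquad\text{and put}\qquad\nu=\nu_a=\nu^{1,\emptyset}.
\]
The next proposition is the key to the Scott continuity of these functionals.

\begin{definition}
A \emph{test family from $m$} consists of a set $\FF_n$ of at most $c_n$ monotone maps $2^{I_n}\to[0,1]$ for each $n\in a$ with $n\ge m$. A set $\omega\subseteq I^a_{\ge m}$ is \emph{tame} for the family if $\phi(\omega\cap I_n)\le\mathbb E\phi+2^{-n}$ for all such $n$ and all $\phi\in\FF_n$. Here the mean is taken with respect to $\lambda$.
\end{definition}

\begin{proposition}\label{prop:cover}
For every test family there is a parameter $N$ such that, for all $f\in\LL D$ and $R\in\Omega$,
\[
f(d(R,N))\ \le\ \sup\{f^\flat(R\cup\omega):\omega\text{ is tame}\}.
\]
\end{proposition}
\begin{proof}
For $\phi\in\FF_n$ let $\EE_\phi$ be given by Lemma~\ref{lem:sun}. Let $S^j$ be the union of all $e\in\EE_\phi$ with $|e|\le j\,s_n(j)$, taken over all $n$ and all $\phi\in\FF_n$. By \eqref{eq:s}, $S^j$ is $(j+1)$-small. We take $N=\{S^1,S^2,\dots\}$.

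\emph{Claim: for every parameter $N'$, some tame $\omega$ meets every $W\in\Gen(N)\setminus\Gen(N')$.}

A $j$-small set is also $(j+1)$-small. So there is a sequence $T^1,T^2,\dots$ that includes all members of $N'$, possibly padded with empty sets, in which $T^j$ is $j$-small. Put
\[
\omega=\bigcup_{j\ge1}(T^j\setminus S^j)_{\ge m}.
\]
If $W\in\Gen(N)\setminus\Gen(N')$, then $W\setminus T^j$ is finite for some $j$, while $W\setminus S^j$ is infinite. So $W$ meets $\omega$.

Suppose that $\omega$ contains some $e\in\EE_\phi$ with $\phi\in\FF_n$. Let $j$ be least such that $e\subseteq\bigcup_{l\le j}(T^l\setminus S^l)$. Then $|e|\le j\,s_n(j)$, so $e\subseteq S^j$, and $e$ is disjoint from $T^j\setminus S^j$. Since $e$ is nonempty, this contradicts the minimality of $j$. Hence $\omega$ is tame by Lemma~\ref{lem:sun}, which proves the claim.

Now let $f\in\LL D$ and put $N'=N\cup N_f$. For a finite set $F$ of witnesses, let $\Gamma_F$ consist of all pairs in $\Gamma(N)$, together with those triples $(W,G,N_1)\in\Gamma(N)$ for which $N_1\supseteq N'$ or $W\in F$. Each $\Gamma_F$ satisfies (O1)--(O3), and these sets form a directed family with union $\Gamma(N)$.

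Apply the claim to the parameter $N'\cup F$, obtaining a tame $\omega_F$. Consider a point of $\Gamma_F$ with witness $W$. If $W\notin\Gen(N'\cup F)$, then $W$ meets $\omega_F$, so the point lies in $H(\omega_F)$. Otherwise $W\in\Gen(N')$ and $W\notin F$, so the point lies in $\Gamma(N')$. Therefore $H(R)\cup\Gamma_F\subseteq d(R\cup\omega_F,N')$. By Scott continuity of $f$ and \eqref{eq:flat},
\[
f(d(R,N))=\sup_Ff(H(R)\cup\Gamma_F)\le\sup_Ff^\flat(R\cup\omega_F).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Each $\nu^{n,R}$ is a probability valuation on $D$, and $\nu$ is upper.
\end{proposition}
\begin{proof}
For the first assertion, only Scott continuity remains to be checked. Let $f$ be the supremum of a directed family $(f_i)$. Put $\psi=\sup_if_i^\flat\in\LL\Omega$, and for $R\subseteq I^a_{<n}$ put
\[
\psi_n(R)=\int\psi(R\cup\omega_{\ge n})\,d\lambda(\omega)=\sup_i\nu^{n,R}(f_i).
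\]
The equality holds because $\lambda$ is a valuation on $\Omega$.

Fix $m$, and consider the test family from $m$ in which $\FF_n$ consists of the maps $R'\mapsto\psi_{n+1}(R\cup R')$ for $R\subseteq I^a_{<n}$. Such a map has mean $\psi_n(R)$. Let $R\subseteq I^a_{<m}$, let $\omega$ be tame, and put $\omega'=R\cup\omega$. Then $\psi_{n+1}(\omega'_{\le n})\le\psi_n(\omega'_{<n})+2^{-n}$ for all $n\ge m$; for $n\notin a$ this is trivial. Since $\psi(\omega'_{<n})\le\psi_n(\omega'_{<n})$, we obtain $\psi(\omega')\le\psi_m(R)+2^{1-m}$. With $N$ from Proposition~\ref{prop:cover}, which does not depend on $i$, this gives
\[
f^\flat(R)\le f(d(R,N))=\sup_if_i(d(R,N))\le\psi_m(R)+2^{1-m}\qquad(R\subseteq I^a_{<m}).
\]
Given $n\le m$ and $R\subseteq I^a_{<n}$, apply this to $(R\cup\omega_{\ge n})_{<m}$, integrate over $\omega$, and let $m\to\infty$. The result is $\nu^{n,R}(f)\le\psi_n(R)$, as required.

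To see that $\nu$ is upper, let $\zeta$ be a valuation on a dcpo $E'$ and let $h\in\LL(D\times E')$. Choose $N$ satisfying \eqref{eq:flat} for the function $x\mapsto\zeta_yh(x,y)$. Since $\lambda$ is central,
\[
\zeta_y\nu_x\,h(x,y)\le\zeta_y\lambda_\omega\,h(d(\omega,N),y)=\lambda_\omega\zeta_y\,h(d(\omega,N),y)=\nu_x\zeta_y\,h(x,y).\qedhere
\]
\end{proof}

\subsection{A Lower Valuation}

\begin{definition}
A map $f\colon Y\to[0,1]$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $f(W,G)$ is Scott-continuous in $G$;
\item[(A2)] for each $(W,G)$ there is a parameter $N$ such that $f(W,G)\le f(W',W\cup G)$ for all $W'\in\Gen(N)$.
\end{itemize}
A \emph{majorant} of $f$ is a Borel map $\phi\colon\Omega\to[0,1]$ with $f(W,G)\le\phi(W\cup G)$ for all $(W,G)\in Y$.
\end{definition}

Admissible maps are closed under nonnegative linear combinations bounded by $1$, and under pointwise directed suprema. For the latter, note that countably many members of the family suffice at each given point. If $f$ is admissible and $V\in\Omega$, then the translate $f^V(W,G)=f(W,G\cup V)$ is admissible too.

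For $f\in\LL E$, the map $f\circ\iota$ is admissible on $Y$. Indeed, (O1) gives (A1). By (O2), $\iota(W,G)$ is the directed union of the $\iota(W,G,N)$, so $f(\iota(W,G))=f(\iota(W,G,N))$ for some $N$. By (O3), $\iota(W,G,N)\subseteq\iota(W',W\cup G)$ for all $W'\in\Gen(N)$. This gives (A2). From now on we regard each $f\in\LL E$ as an admissible map in this way.

For $\rho=\mu$ or $\rho=\mu_k$, and for admissible $f$, define
\[
\xi_\rho(f)=\inf\Big\{\int\phi\,d\rho:\phi\text{ is a majorant of }f\Big\}.
\]

\begin{lemma}\label{lem:xi}
The functional $\xi_\rho$ is linear and Scott-continuous on admissible maps. If $f(W,G)\ge r$ for all $G$ and all $W$ in some $\Gen(N)$, then $\xi_\rho(f)\ge r$.
\end{lemma}
\begin{proof}
Let $m$ be large enough for \eqref{eq:tv2} to hold. Since $f$ need not be measurable in $W$, we use the upper integral and put
\[
f^{[m]}(G)=\int^*f(W,G)\,d\theta_m(W).
\]
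By (A1) and monotone convergence for upper integrals, $f^{[m]}$ is Scott-continuous. By (A2) and \eqref{eq:generic}, it is a majorant of $f$. Any majorant $\phi$ satisfies $f^{[m]}(G)\le\int\phi(W\cup G)\,d\theta_m(W)$. Hence \eqref{eq:tv2} gives
\begin{equation}\label{eq:approx}
\xi_\rho(f)\le\int f^{[m]}\,d\rho\le\xi_\rho(f)+2^{1-m}.
\end{equation}
Letting $m\to\infty$ shows that $\xi_\rho$ is homogeneous and subadditive. Together with \eqref{eq:generic}, it also proves the last assertion of the lemma.

For superadditivity, let $f+g\le1$, and fix witnesses $W,W'$ and a set $G$. By (A1), (A2) and \eqref{eq:generic}, for $\theta_m$-almost all $W''$ we have $f(W,G)+g(W',G)\le(f+g)(W'',W\cup W'\cup G)$. Hence
\[
f(W,G)+g(W',G)\le(f+g)^{[m]}(W\cup W'\cup G).
\]
The right side is Borel. Take the upper integral over $W$, then the upper integral over $W'$, and finally integrate over $G$. This yields
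\[
\xi_\rho(f)+\xi_\rho(g)\le\int(f+g)^{[m]}\,d(\rho*\theta_m*\theta_m)\le\xi_\rho(f+g)+3\cdot2^{1-m}.
\]

If $f$ is the supremum of a directed family $(f_i)$, then $\sup_if_i^{[m]}$ is a Scott-continuous majorant of $f$. Since $\rho$ is a valuation on $\Omega$, we get $\xi_\rho(f)\le\sup_i\int f_i^{[m]}d\rho\le\sup_i\xi_\rho(f_i)+2^{1-m}$. In both estimates, let $m\to\infty$.
\end{proof}

We define $\xi=\xi_a$ to be the restriction of $\xi_\mu$ to $\LL E$. By Lemma~\ref{lem:xi} it is a probability valuation on $E$. The auxiliary functionals $\xi_{\mu_k}$ let us choose almost optimal majorants in a linear and continuous way.

\begin{lemma}\label{lem:hat}
Fix $k$, and put $\widehat f(G)=\xi_{\mu_k}(f^G)$ for admissible $f$. Then $\widehat f(G)$ is linear in $f$ and Scott-continuous in $(f,G)$. Moreover $\widehat f$ is a majorant of $f$, and
\[
\xi_\mu(f)\le\int\widehat f\,d\mu\le\xi_\mu(f)+4^{1-k}.
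\]
\end{lemma}
\begin{proof}
Linearity and continuity follow from Lemma~\ref{lem:xi} and (A1). Given $(W,G)$, take $N$ from (A2). Then $f^{W\cup G}(W',G')\ge f(W,G)$ for all $W'\in\Gen(N)$ and all $G'$. So $\widehat f(W\cup G)\ge f(W,G)$ by Lemma~\ref{lem:xi}. This shows that $\widehat f$ is a majorant, and gives the first inequality.

If $\phi$ is a majorant of $f$, then $V\mapsto\phi(V\cup G)$ is a majorant of $f^G$. Hence $\int\widehat f\,d\mu\le\int\phi\,d(\mu*\mu_k)$, and \eqref{eq:tv1} gives the second inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
The valuation $\xi$ is lower.
\end{proposition}
\begin{proof}
Let $\zeta$ be a valuation on a dcpo $D'$, and let $h\in\LL(D'\times E)$. Fix $k$, write $h_x=h(x,-)$, and put $\bar h(x,G)=\widehat{h_x}(G)$. By Lemma~\ref{lem:hat}, $\bar h$ is Scott-continuous, and $G\mapsto\zeta_x\bar h(x,G)$ is a majorant of $y\mapsto\zeta_xh(x,y)$. Since $\mu$ is central,
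\[
\xi_y\zeta_x\,h(x,y)\le\mu_G\zeta_x\,\bar h(x,G)=\zeta_x\mu_G\,\bar h(x,G)\le\zeta_x\xi_y\,h(x,y)+4^{1-k}.
\]
Let $k\to\infty$.
\end{proof}

\subsection{When the Two Valuations Commute}

\begin{theorem}\label{thm:family}
Let $a$ and $b$ be infinite sets of positive integers.
\begin{enumerate}
\item The valuation $\nu_a$ is upper and the valuation $\xi_a$ is lower.
\item The membership relation $U=\{(x,y)\in D_a\times E_a:x\in y\}$ is Scott open, and for $\nu=\nu_a$ and $\xi=\xi_a$ its characteristic function satisfies
\[
\nu_x\xi_y\,\chi_U(x,y)=1,\qquad\xi_y\nu_x\,\chi_U(x,y)\le\eps.
\]
\item If $a\cap b$ is finite, then $\nu_a$ and $\xi_b$ commute.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 consists of Propositions~\ref{prop:upper} and~\ref{prop:lower}.

For item 2, $U$ is Scott open because it is so in each argument. Let $x=d(R,N)$. Viewed as an admissible map, $\chi_U(x,-)$ is the characteristic function of $x\cap Y$. It equals $1$ at every $(W,G)$ with $W\in\Gen(N)$. So $\xi_y\chi_U(x,y)=1$ by Lemma~\ref{lem:xi}. This holds for all $R$ and $N$, and hence the first integral is $1$.

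Now fix $y=\iota(W,G)$. For every parameter $N$ with $W\in N$, the point $(W,G)$ lies in $d(\omega,N)$ if and only if $\omega$ meets $W\cup G$. Therefore
\[
\nu_x\chi_U(x,y)=\phi(W\cup G),\qquad\text{where }\phi(V)=\lambda\{\omega:\omega\cap V\ne\emptyset\}.
\]
Thus $\phi$ is a majorant of the inner integral. A sample $V$ from $\mu$ has at most $L_n$ points in $I_n$, so $\phi(V)\le\sum_np_nL_n=\eps$. Hence the second integral is at most $\eps$.

Item 3 is proved in Appendix~\ref{app:commute}. The idea is that a block of $a$ is either large enough to take account of every configuration in a given block of $b$, or too small to notice a few extra draws from it.
\end{proof}

\section{Incompatible Monads}

Fix a family $\mathcal A$ of $\cont$ infinite sets of positive integers, any two of which have finite intersection. For example, number the nodes of the infinite binary tree and take its branches. By Theorems~\ref{thm:lax} and~\ref{thm:family}, among the valuations $\nu_a$ and $\xi_a$ with $a\in\mathcal A$, the only pairs that fail to commute are the pairs $\{\nu_a,\xi_a\}$.

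\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph has at most $\cont$ edges, so we can assign distinct sets $a(e)\in\mathcal A$ to its edges $e$. Give $\nu_{a(e)}$ to one endpoint of $e$ and $\xi_{a(e)}$ to the other. Let $\CC_v$ be the set of valuations given to the vertex $v$. Any two members of $\CC_v$ commute. By Lemma~\ref{lem:commutant}, $\TT_v=\CC_v''$ is a commutative valuations monad containing $\CC_v$ and $\ZZ$.

If no edge joins two vertices of $S$, then any two members of $\CC=\bigcup_{v\in S}\CC_v$ commute. So $\CC''$ is a commutative valuations monad, and it contains each $\TT_v$ with $v\in S$. If an edge $e$ joins two vertices of $S$, then any monad containing their two monads contains $\nu_{a(e)}$ and $\xi_{a(e)}$. It is therefore not commutative.
\end{proof}

\begin{corollary}\label{cor:main}
The following hold on $\DCPO$.
\begin{enumerate}
\item The commutative monads $\ZZ^-$ and $\ZZ^+$ are incompatible, and each strictly contains $\ZZ$. In particular, there is no largest commutative valuations monad.
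\item There are $2^{\cont}$ pairwise incompatible commutative valuations monads containing $\ZZ$, none of which is contained in $\ZZ^-$ or in $\ZZ^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\nu_a\in\ZZ^+D_a$ and $\xi_a\in\ZZ^-E_a$, and these two valuations do not commute. This gives item 1.

For each nonempty proper subset $X$ of $\mathcal A$, let $\CC_X=\{\nu_a:a\in X\}\cup\{\xi_a:a\in\mathcal A\setminus X\}$. The monads $\CC_X''$ are commutative and pairwise incompatible. Each contains some $\nu_a$, which is not lower, and some $\xi_b$, which is not upper.
\end{proof}

\begin{remark}
All the valuations used here are probability valuations on complete lattices. The valuation $h\mapsto\nu_x\xi_y\,h(x,y)$ on $D_a\times E_a$ has marginals $\nu_a$ and $\xi_a$, so it belongs to no commutative valuations monad. Thus $\VV$ is not even the union of its commutative submonads.
\end{remark}

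\section{Kegelspitzen and $\MM$-algebras}

We turn to the second way in which a monad might be canonical. A \emph{Kegelspitze} \cite{KP} is a dcpo with a least element $\bot$ and operations $x+_ry$, for $r\in[0,1]$, that obey the laws of convex combinations. The maps $(x,y)\mapsto x+_ry$ and $(r,x)\mapsto x+_r\bot$ are required to be Scott-continuous. The \emph{barycentre} of a simple valuation $\sum r_i\delta_{x_i}$ on a Kegelspitze is $\sum r_ix_i$.

It is shown in \cite{JLMZ} that every $\MM$-algebra is a Kegelspitze whose structure map sends simple valuations to their barycentres. It is also shown there that every continuous Kegelspitze arises in this way, and conjectured that continuity is not needed.

\begin{theorem}\label{thm:kegel}
There is a Kegelspitze $K$ with a greatest element $\top$, and an increasing sequence of simple valuations on $K$ with supremum $\delta_\top$, whose barycentres all lie below one element different from $\top$. Consequently, for no valuations monad $\TT$ does the barycentre map extend to a Scott-continuous map $\TT K\to K$. In particular, the Kegelspitze $K$ is not an $\MM$-algebra.
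\end{theorem}
\begin{proof}
Let $C=\{0,1\}^{\mathbb N}$ be the Cantor group. Let $K$ be the set of Borel maps $C\to[0,1]$, with equality and order taken outside meagre sets, and with pointwise convex combinations.

Let $(f_i)$ be a directed family in $K$. For each rational $r$ and each cylinder $B$, select an index $i$ with $f_i>r$ on a comeagre subset of $B$, if there is one. Choose an increasing sequence in the family that dominates the selected members, and let $f$ be its pointwise supremum. Suppose $f_i\not\le f$ for some $i$. Then some Borel set $\{f\le r<f_i\}$ is non-meagre, and hence comeagre in a cylinder $B$. But the selection makes $f>r$ on a comeagre subset of $B$, a contradiction.

So every directed family has a supremum, which is the pointwise supremum of an increasing sequence in the family. It follows that the operations are Scott-continuous, and $K$ is a Kegelspitze. Its greatest element $\top$ is the constant $1$.

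Choose a dense open set $A\subseteq C$ of Haar measure at most $1/2$. For a finite binary word $w$ with cylinder $[w]$, let $f_w\in K$ be the characteristic function of $\{t:t+[w]\subseteq A\}$. Extending $w$ increases $f_w$. So the simple valuations
\[
\zeta_n=2^{-n}\sum_{|w|=n}\delta_{f_w}
\]
form an increasing sequence. For each $u\in C$, the supremum of the $f_w$ over the prefixes $w$ of $u$ is the characteristic function of the dense open set $A-u$. In $K$ this function equals $\top$. Hence, if $O$ is a nonempty Scott open subset of $K$, every $u$ has a prefix $w$ with $f_w\in O$. By compactness of $C$, $\zeta_n(O)=1$ for large $n$. Thus $\sup_n\zeta_n=\delta_\top$.

The barycentre of $\zeta_n$ takes at $t$ the value $2^{-n}\,|\{w:|w|=n,\ t+[w]\subseteq A\}|$. This is at most the measure of $A$, and so at most $1/2$. A Scott-continuous extension of the barycentre map would therefore give $\top\le1/2$.
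\end{proof}

\section*{Summary and Future work}

The centre of $\VV$ can be enlarged to a commutative monad in two canonical ways, and in $2^{\cont}$ pairwise incompatible ways altogether. Every graph with at most $\cont$ vertices occurs as a pattern of incompatibilities. So commutativity alone does not single out a best class of valuations on $\DCPO$. Freeness does not either, since no valuations monad has all Kegelspitzen among its algebras.

Three questions remain open here. We do not know whether $\ZZ^-$ and $\ZZ^+$ are maximal among commutative valuations monads. Our lattices rely on uncountable directed sets, and we do not know whether Theorem~\ref{thm:main} has a ZFC analogue for $\omega$-cpos. Finally, Theorem~\ref{thm:kegel} reopens the problem of describing the $\MM$-algebras intrinsically.

\appendices

\section{First-countable Spaces and Sunflowers}\label{app:aux}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:first}}]
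Let $\zeta\in\VV D$, and let $h$ be Scott-continuous on the product of $D$ with the codomain of $j$. For $y\in X$ we abbreviate $h(x,j(y))$ to $h(x,y)$.

For an arbitrary map $u\colon D\to[0,1]$, put $\zeta^*(u)=\inf\{\zeta(f):u\le f\in\LL D\}$. This functional preserves suprema of increasing sequences $(u_n)$. To see this, take $\delta>0$ and choose $f_n\ge u_n$ with $\zeta(f_n)\le\zeta^*(u_n)+2^{-n}\delta$. Induction using $\zeta(f\vee g)+\zeta(f\wedge g)=\zeta(f)+\zeta(g)$ gives $\zeta(f_1\vee\dots\vee f_n)\le\zeta^*(u_n)+(1-2^{-n})\delta$. Hence $\zeta(\sup_nf_n)\le\sup_n\zeta^*(u_n)+\delta$.

For a nonempty open $B\subseteq X$, put $u_B(x)=\inf_{y\in B}h(x,y)$ and $r_B=\zeta^*(u_B)$. As $B$ runs through a decreasing countable base of neighbourhoods of $y$, the maps $u_B$ increase to $h(-,y)$. So $\zeta_xh(x,y)\le\sup_Br_B\chi_B(y)$. By continuity of $\xi$, it suffices to prove
\[
\xi\big(\max_ir_{B_i}\chi_{B_i}\big)\le\zeta_x\xi_y\,h(x,y)
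\]
for finitely many open sets $B_i$, which we list so that $r_{B_1}\ge r_{B_2}\ge\cdots$.

Let $A_0=\emptyset$ and $A_i=B_1\cup\dots\cup B_i$. The formula $\xi^i(O)=\xi(O\cap A_i)-\xi(O\cap A_{i-1})$ defines a continuous valuation \cite{Heckmann}, of total mass $m_i$ say, and $\sum_i\xi^i\le\xi$. By modularity, $\xi^i(O)=m_i$ whenever $O\supseteq B_i$. Thus $x\mapsto\xi^i_yh(x,y)$ is a Scott-continuous map above $m_iu_{B_i}$, and so $m_ir_{B_i}\le\zeta_x\xi^i_yh(x,y)$. Summing over $i$ completes the proof, because $\sum_im_ir_{B_i}=\xi(\max_ir_{B_i}\chi_{B_i})$.
\end{proof}

A \emph{sunflower} is a family of distinct sets $e_1,\dots,e_r$, with $r\ge2$, whose pairwise intersections all equal one set $c$. The sunflower lemma \cite{ER} states that any family of more than $k!\,(r-1)^k$ sets of size $k$ contains a sunflower with $r$ members.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sun}}]
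Put $\eta_0=\delta/2$. For $k\ge1$, choose $r_k\ge2$ with $(1-p^k)^{r_k}\le\eta_{k-1}/2$, and put $\eta_k=\eta_{k-1}/(2r_k)$. Let $g(k)=\sum_{l=1}^kl!\,r_l^{\,l}$. These numbers depend only on $p$ and $\delta$.

Let $\omega$ be the random subset of $J$, and let $\mathcal B=\{R:\phi(R)>\mathbb E\phi+\delta\}$, which is upward closed. Call $e\subseteq J$ \emph{heavy} if $\Pr(e\cup\omega\notin\mathcal B)<\eta_{|e|}$. Every member of $\mathcal B$ is heavy. By Markov's inequality, $\Pr(\omega\notin\mathcal B)\ge\delta/(1+\delta)\ge\eta_0$, so the empty set is not heavy. Let $\EE$ be the family of minimal heavy sets. Its members are nonempty, and every $R\in\mathcal B$ contains one of them. This is item 2.

Suppose that $r_k$ members $e_i\in\EE$ of size $k$ form a sunflower with common intersection $c$. Then $|c|<k$. The events $e_i\setminus c\subseteq\omega$ are independent, and each has probability at least $p^k$. When the $i$th event occurs, $c\cup\omega=e_i\cup\omega$. Hence
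\[
\Pr(c\cup\omega\notin\mathcal B)\le(1-p^k)^{r_k}+\sum_i\Pr(e_i\cup\omega\notin\mathcal B)<\eta_{k-1}\le\eta_{|c|}.
\]
So $c$ is heavy, contradicting the minimality of $e_1$. By the sunflower lemma, $\EE$ has at most $k!\,r_k^{\,k}$ members of size $k$. This gives item 1.
\end{proof}

\section{Commutation for Almost Disjoint Sets}\label{app:commute}

We prove item 3 of Theorem~\ref{thm:family}. Here $D$, $d$, $\lambda$, $\nu$ and $\nu^{n,R}$ are built from $a$, while $Y$, $E$, $\mu$, $\mu_k$ and $\xi$ are built from $b$. The letters $R$ and $\omega$ denote subsets of $I^a$, and $G$ and $V$ denote subsets of $I^b$.

Let $h\in\LL(D\times E)$. Since $\nu$ is upper, it suffices to prove that $\nu_x\xi_yh\le\xi_y\nu_xh$. Fix $k$, and use the operation $f\mapsto\widehat f$ of Lemma~\ref{lem:hat}. As before, write $h_x=h(x,-)$ and $\bar h(x,G)=\widehat{h_x}(G)$.

\paragraph*{\textbf{A martingale of majorants}}
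For $R\subseteq I^a_{<n}$, put
\[
F_{n,R}(y)=\nu^{n,R}_x\,h(x,y),\qquad\Psi_{n,R}=\widehat{F_{n,R}} .
\]
By Proposition~\ref{prop:upper}, $F_{n,R}\in\LL E$. So $\Psi_{n,R}$ is a Scott-continuous majorant of $F_{n,R}$, and it is monotone in $R$. By linearity,
\begin{equation}\label{eq:mart}
\Psi_{n,R}(G)=\int\Psi_{n+1,\,R\cup(\omega\cap I_n)}(G)\,d\lambda(\omega).
\end{equation}
In particular $\Psi_{n,R}=\Psi_{n+1,R}$ if $n\notin a$. We write $\Psi=\Psi_{1,\emptyset}$.

\paragraph*{\textbf{Later blocks have little influence}}
For $n\ge k$ and $R\subseteq I^a_{\le n}$, consider the nonnegative Borel function
\[
\Delta_{n,R}(G,V)=\Psi_{n+1,R}(G\cup V)-\Psi_{n+1,R}(G\cup V_{\le n}).
\]
Let $(G,V)$ have the product law of $\mu$ and $\mu_k$. Then $V_{>n}$ has law $\mu_{n+1}$ and is independent of $(G,V_{\le n})$. Conditioning on $V_{\le n}$ and using \eqref{eq:tv1}, we find that $\Delta_{n,R}$ has mean at most $4^{-n}/c_{n+1}$.

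For $m\ge k$, let $B_m$ be the set of pairs $(G,V)$ such that $\Delta_{n,R}(G,V)>2^{-n}$ for some $n\ge m$ and some $R$. For each $n$ there are at most $c_{n+1}$ sets $R$. By Markov's inequality, $B_m$ has probability at most $2^{1-m}$. The sets $B_m$ decrease, so
\begin{equation}\label{eq:good}
\lim_{m\to\infty}\mu_k\{V:(G,V)\in B_m\}=0\qquad\text{for $\mu$-almost all }G.
\end{equation}

\paragraph*{\textbf{One parameter serves almost all points}}
Fix $G$, and let $m\ge k$ exceed every element of $a\cap b$. Consider the test family from $m$ in which $\FF_n$ consists of the maps
\[
R'\mapsto\Psi_{n+1,\,R\cup R'}(G\cup V_0),\qquad R\subseteq I^a_{<n},\quad V_0\subseteq I^b_{<n}.
\]
There are at most $c_n$ such maps, and their means are given by \eqref{eq:mart}. Let $N$ be the parameter supplied by Proposition~\ref{prop:cover}. It depends on $G$ and $m$, but not on the point of $Y$ chosen next.

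Let $(W,G')\in Y$ have content $V$, and suppose that $(G,V)\notin B_m$. Define $f\in\LL D$ by $f(x)=h(x,\iota(W,G'\cup G))$. Since $\Psi_{n,R}$ is a majorant of $F_{n,R}$, we have
\begin{equation}\label{eq:dom}
f^\flat(R)\le\nu^{n,R}(f)\le\Psi_{n,R}(G\cup V)\qquad(R\subseteq I^a_{<n}).
\end{equation}
Let $R\subseteq I^a_{<m}$, let $\omega$ be tame, and put $\omega'=R\cup\omega$ and $u_n=\Psi_{n,\omega'_{<n}}(G\cup V)$. If $n\ge m$ and $n\notin a$, then $u_{n+1}=u_n$. If $n\ge m$ and $n\in a$, then $n\notin b$, and so $V_{\le n}=V_{<n}$. This is the only place where almost disjointness is used. It gives
\begin{align*}
u_{n+1}&\le\Psi_{n+1,\omega'_{\le n}}(G\cup V_{<n})+2^{-n}&&\text{since }(G,V)\notin B_m\\
&\le\Psi_{n,\omega'_{<n}}(G\cup V_{<n})+2^{1-n}&&\text{by tameness and \eqref{eq:mart}}\\
&\le u_n+2^{1-n}&&\text{by monotonicity.}
\end{align*}
By \eqref{eq:dom} and Scott continuity of $f^\flat$, it follows that $f^\flat(\omega')\le u_m+2^{2-m}$. Proposition~\ref{prop:cover} now yields
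\[
f(d(R,N))\le\Psi_{m,R}(G\cup V)+2^{2-m}.
\]
In other words, for $x=d(R,N)$ the map
\[
V\mapsto\min\big(1,\ \Psi_{m,R}(G\cup V)+2^{2-m}+\chi_{B_m}(G,V)\big)
\]
is a majorant of the translate $(h_x)^G$. By the definition of $\bar h$, we conclude that for all $R\subseteq I^a_{<m}$,
\begin{equation}\label{eq:key}
\bar h(-,G)^\flat(R)\le\bar h(d(R,N),G)\le\int\Psi_{m,R}(G\cup V)\,d\mu_k(V)+2^{2-m}+\mu_k\{V:(G,V)\in B_m\}.
\end{equation}

\paragraph*{\textbf{Integration}}
Put $R=\omega_{<m}$ in \eqref{eq:key} and integrate with respect to $\lambda$. By \eqref{eq:mart}, the average of $\Psi_{m,R}$ is $\Psi$. Letting $m\to\infty$ and using \eqref{eq:good}, we obtain
\[
\nu_x\,\bar h(x,G)\le\int\Psi(G\cup V)\,d\mu_k(V)\qquad\text{for $\mu$-almost all }G.
\]
Both sides are Scott-continuous in $G$, and hence Borel. By Lemma~\ref{lem:hat}, the centrality of $\mu$, and \eqref{eq:tv1},
\[
\nu_x\xi_y\,h\ \le\ \nu_x\mu_G\,\bar h\ =\ \mu_G\nu_x\,\bar h\ \le\ \int\Psi\,d(\mu*\mu_k)\ \le\ \int\Psi\,d\mu+4^{1-k}\ \le\ \xi(F_{1,\emptyset})+2\cdot4^{1-k}.
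\]
Here $\xi(F_{1,\emptyset})=\xi_y\nu_x\,h$. Letting $k\to\infty$ completes the proof.\hfill$\square$

\end{document}
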